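\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}
\begin{center}
{\bf Exact Thermoelectric Flux of a Superconductor\\ in a Stationary Gravitational Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the steady two-fluid London--Maxwell problem for a superconductor with a heat flow in a stationary space-time has a unique solution, and we express the magnetic flux through the screening current of the pickup coil. The formula holds to all orders in redshift and rotation, for any shape, anisotropy and penetration depth. For a thermocouple it reduces to a contour integral with a controlled error, and it supplies a first-order term missing from the known relativistic formula. We find all materials in which the counterflow cancels the thermoelectric current. Gravity breaks this cancellation in homogeneous isotropic superconductors: in a static vacuum field such a body, whatever its shape, has an external magnetic field for a suitable heat flow. Consequences for rotating stars and $SNS$ junctions are derived.
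\end{abstract}

\section{Introduction}

The electrodynamics of superconductors in a gravitational field goes back to DeWitt [1]. Anandan [2] formulated the relativistic laws of thermoelectric transport, and the equivalence principle has been tested with Josephson junctions [3]. In flat space-time, as Ginzburg showed, a supercurrent cancels the thermoelectric current of a homogeneous isotropic superconductor, so a magnetic field requires inhomogeneity or anisotropy [4]. The standard example is the bimetallic ring [5].

Ahmedov [6] calculated the gravitational correction to the flux through such a ring. He assumed a weak static field, constant isotropic coefficients and a wire much thicker than the penetration depth. A Coriolis contribution, linear in the rotation, was added in [7]. The finite penetration depth has been treated in flat space-time through circuit inductances [8,9]. Recent relativistic work covers normal thermoelectric conductors [10], superconductors without heat flow in stationary fields [11], and Josephson effects under slow rotation [12]. The London boundary problem for general shapes, without gravity or heat flow, is studied in [13].

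There are two reasons to go further. First, in a gravitational field the integral that defines the thermoelectric flux depends on the contour, even within one metal. The usual argument therefore does not determine the flux, and the field equations must be used. Second, weak-field formulae are inadequate for the neutron star applications suggested in [6].

In Section 2 we remove the three assumptions of [6] listed above. The results are the exact flux (\ref{flux}) and its reduction (\ref{wire}), (\ref{theta}) for a wire. In Section 3 we obtain the relativistic form (\ref{criterion}) of Ginzburg's criterion and prove that a second metal is not needed to produce an external field. To our knowledge these results are new. A related mechanism, in which gravity and an entropy gradient magnetize a plasma, is described in [14]. Section 4 treats junctions.

Throughout, ``exact'' refers to the two-fluid London model on a prescribed metric. Vortices, charge imbalance, pair breaking by the current, and Hall and Nernst terms are excluded. We use Heaviside units, $c=1$ and signature $(-+++)$.

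\section{Exact Magnetic Flux Induced by a Heat Flow in a Stationary Space-Time}

Consider a superconductor at rest in the smooth stationary metric
\begin{equation}
ds^2=-N^2(dt+a_i dx^i)^2+h_{ij}dx^idx^j,\qquad u=N^{-1}\partial_t .
\end{equation}
A rigidly rotating body is included by using corotating coordinates. The body occupies a connected region $S$ with a smooth connected surface. It lies strictly inside a grounded, perfectly conducting shield, whose interior $D$ is diffeomorphic to a ball. On the closure of $D$ we require only that $\partial_t$ be timelike and the slices $t={\rm const}$ spacelike, that is,
\[
N>0,\qquad v\equiv N|a|<1 .
\]
Spatial norms refer to $h_{ij}$. Unless stated otherwise, volume integrals carry the measure $\sqrt{-g}\,d^3x=N\sqrt h\,d^3x$.

The total current is
\begin{equation}
J^\alpha=K^{\alpha\beta}(\partial_\beta\chi-A_\beta-\mu u_\beta+w_\beta),\qquad
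K^{\alpha\beta}=K_\perp^{\alpha\beta}-\delta_e^{-2}u^\alpha u^\beta .
\label{current}
\end{equation}
Here $\chi$ is $\hbar/2e$ times the phase, and $\mu$ is the chemical potential per unit charge of the neutral material. The London tensor $K_\perp$ is symmetric and orthogonal to $u$. Its eigenvalues are the inverse squares of the principal penetration depths. We assume that the electrostatic screening length $\delta_e$ does not exceed these depths, as is amply true in metals. All coefficients may depend on position and temperature and may jump at contacts. They are bounded, and $K_\perp$ is uniformly positive.

The term $K^{\alpha\beta}w_\beta$ is the normal thermoelectric current [2,6], with
\begin{equation}
w_t=0,\qquad w_i=N^{-1}\kappa_i{}^j\partial_j\tilde T,\qquad \tilde T=NT .
\label{w}
\end{equation}
For an isotropic material $\kappa=\delta^2\lambda\beta$, where $\delta$ is the penetration depth, $\lambda$ the normal conductivity and $\beta$ the thermopower in the sign convention of [6]. The tensor $\kappa$ need not be symmetric, so the Coriolis term of [7] is allowed.

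In a steady state
\[
d\chi=-V dt+d\chi_0+\Phi_0\sum_l n_l\zeta_l .
\]
Here $V$ is constant, $\chi_0(x)$ is single valued, $\Phi_0$ is the flux quantum and the $n_l$ are integers. The $\zeta_l$ are closed spatial one-forms dual to the independent loops of $S$. The component of (\ref{current}) along $u$ reads $N(\mu+\delta_e^2\rho)-A_t=V$, where $\rho$ is the charge density. Thus the electrochemical potential is constant, and there is no Ohmic current or Joule heat. Conservation of the Killing energy gives
\begin{equation}
\partial_i(\sqrt{-g}\,k^{ij}\partial_j\tilde T)=0,
\label{heat}
\end{equation}
with a symmetric positive heat conductivity $k^{ij}$. In this section the temperature field is regarded as given, and all coefficients are evaluated on it.

Let $U=(A,V,\chi_0)$, where $A$ is stationary and its components tangent to the world tube of the shield vanish. Put
\[
p=-Vdt+d\chi_0-A,\qquad s=\Phi_0\sum_l n_l\zeta_l-\mu u+w,
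\]
so that $J=K(p+s)$. Define the symmetric form
\[
Q(U,U')=\frac12\int_D F^{\alpha\beta}F'_{\alpha\beta}+\int_S K^{\alpha\beta}p_\alpha p'_\beta .
\]
The field equations of a neutral body are equivalent to
\begin{equation}
Q(U,U')=-\int_S K^{\alpha\beta}s_\alpha p'_\beta\qquad\mbox{for all }U'.
\label{weak}
\end{equation}
Indeed, varying $A'$ gives $\nabla_\beta F^{\alpha\beta}=J^\alpha$. Varying $\chi_0'$ gives charge conservation with no current through the surface. Varying $V'$ gives zero total charge.

The form $Q$ is indefinite, and rotation couples its electric and magnetic parts. We use the standard device of reversing a sign in the test field (see, for example, [15]). Write $U=U_m+U_e$, where $U_e$ contains $A_t$ and $V$, and $U_m$ contains $A_m=A_idx^i$ and $\chi_0$. Set $\bar U=U_m-U_e$. Since $Q$ is symmetric, the mixed terms in $Q(U,\bar U)$ cancel. Using $g^{ij}=h^{ij}$, $g^{ti}=-a^i$ and $g^{tt}=|a|^2-N^{-2}$, we get
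\begin{align}
\|U\|^2\equiv Q(U,\bar U)={}&\int_D\left(|dA_m|^2+N^{-2}|dA_t|^2-|a\wedge dA_t|^2\right)\nonumber\\
&+\int_S\left(K^{ij}p_ip_j-K^{tt}p_t^2\right).
\label{norm}
\end{align}
This is positive, because
\begin{equation}
|a\wedge dA_t|^2\le\frac{v^2}{N^2}|dA_t|^2,\qquad
-K^{tt}=\frac1{N^2\delta_e^2}-K_\perp^{ij}a_ia_j\ge\frac{1-v^2}{N^2\delta_e^2}.
\label{pos}
\end{equation}
Hence $\|U\|$ is equivalent to the $L^2$ norm of the pair $(F,p)$.

Choose the gauge in which $A_m$ is divergence free and $\chi_0$ has zero mean. The Poincar\'e inequality bounds $A_t$ by $dA_t$ in $L^2$. The Friedrichs inequality for divergence-free fields with zero tangential trace [16] bounds $A_m$ by $dA_m$. Then $p$ controls $V$ and $\chi_0$. The fields of finite norm therefore form a Hilbert space, on which $Q(U,\bar U')$ is bounded and coercive. By the Lax--Milgram lemma, {\em for every temperature field with square-integrable gradient and every set of integers $n_l$, equation (\ref{weak}) has exactly one solution up to gauge.}

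Now place a pickup coil in $D\setminus S$. Let $j^i$ be a conserved, square-integrable current of unit strength in its winding. The flux through the coil is $\Phi[U]=\int_D j^iA_i$. By the same lemma there is a unique $U_c$ with
\begin{equation}
Q(U_c,U')=\Phi[U']\qquad\mbox{for all }U'.
\label{probe}
\end{equation}
Put $G^\alpha=-K^{\alpha\beta}p_{c\beta}$. This is minus the screening current which a unit current in the coil induces in the body. It does not involve $\kappa$, $\mu$ or the $n_l$. Taking $U'=U$ in (\ref{probe}) and $U'=U_c$ in (\ref{weak}) gives $\Phi=\int_S G^\alpha s_\alpha$, or
\begin{equation}
\boxed{\;\Phi=\Phi_0\sum_l q_ln_l+\Phi_\mu+\Phi_T,\qquad
\Phi_T=\int_S G^i\kappa_i{}^j\,\partial_j(NT)\,\sqrt h\,d^3x\;}
\label{flux}
\end{equation}
with $q_l=\int_S G^\alpha\zeta_{l\alpha}$ and $\Phi_\mu=-\int_S\mu G^\alpha u_\alpha$.

This reciprocity formula is exact in the redshift, the rotation and the penetration depth. The number $q_l$ is the change of $\Phi/\Phi_0$ when one more quantum is trapped, so it can be measured. The term $\Phi_\mu$ contains the London moment and DeWitt's flux [1]. It vanishes if $a=0$, since then $U_c$ has no electric part. We call the solution of (\ref{weak}) with $s=w$ the {\em thermoelectric field}. Its flux is $\Phi_T$.

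To apply (\ref{flux}) to a wire we need a bound on $G$ that does not depend on the material. Let $L_0$ be the least constant such that $\Phi[U]^2\le L_0\int_D|dA_m|^2$ for all $U$. In a static field this is the self-inductance of the coil in the empty shield. Taking $U'=\bar U_c$ in (\ref{probe}) gives $\|U_c\|\le\sqrt{L_0}$.

The magnetic field in the rest frame is the two-form $B=dA_m-dA_t\wedge a$. By (\ref{pos}) and the Cauchy inequality,
\[
|B|^2\le(1-v^2)^{-1}\left(|dA_m|^2+N^{-2}|dA_t|^2-|a\wedge dA_t|^2\right).
\]
Thus $\int_D|B_c|^2\le\gamma^2L_0$, where $\gamma=\max(1-v^2)^{-1/2}$. Let $y$ be a spatial one-form vanishing on the coil and on the shield. Taking $U'=(y,0,0)$ in (\ref{probe}), we find
\begin{equation}
\left|\int_S G^iy_i\right|=\left|\int_D B_c\cdot dy\right|
\le\gamma\sqrt{L_0}\left(\int_D|dy|^2\right)^{1/2}.
\label{est}
\end{equation}

Suppose that $S$ is a wire of small radius $r_0$ around a closed curve $\Gamma$ of length $\ell$, and that the coil is farther than $3r_0/2$ from $\Gamma$. Let any contacts between different metals be cross-sections of constant $\tilde T$, and let the metals be isotropic. Then the tangential part of $w$ vanishes on both sides of each contact, and $dw$ has no surface term.

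In coordinates $(l,x^1,x^2)$ along and across the wire, the radial homotopy formula gives
\[
w=w_l(l,0)\,dl+d\int_0^1x^Aw_A(l,\sigma x)\,d\sigma+y,
\]
\[
y_l=\int_0^1x^A(dw)_{Al}(l,\sigma x)\,d\sigma,\qquad
y_B=\int_0^1\sigma x^A(dw)_{AB}(l,\sigma x)\,d\sigma .
\]
The first term of $w$ is closed. It equals $\Theta\zeta$ plus an exact form, where $\Theta=\oint_\Gamma w$. Exact forms do not contribute to (\ref{flux}), as follows by taking $U'=(0,0,\chi_0')$ in (\ref{probe}).

The remainder obeys $dy=dw$ and $|y|\le Cr_0\sup|dw|$. Extend $y$ outside the wire by the reflection $|x|\to2r_0-|x|$, and multiply it there by a cutoff that falls linearly from $1$ at $r_0$ to $0$ at $3r_0/2$. The extension is tangentially continuous. It satisfies $|dy|\le C\sup|dw|$ in a volume of order $\ell r_0^2$. From (\ref{est}) we obtain
\begin{equation}
\left|\Phi-\Phi_\mu-q\,(n\Phi_0+\Theta)\right|\le C\gamma\, r_0\sqrt{L_0\ell}\;\sup_S|dw| .
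\label{wire}
\end{equation}
The constant $C$ depends only on the metric and on $\Gamma$. {\em The bound holds whether the wire is thick or thin compared with the penetration depth.}

For a homogeneous isotropic metal put $\Pi(T)=T\kappa(T)$. Then (\ref{w}) becomes
\begin{equation}
w=\kappa\,dT+\Pi\,d\ln N,\qquad dw=\Pi'(T)\,dT\wedge d\ln N .
\label{dw}
\end{equation}
Consider a thermocouple of metals $I$ and $II$ whose contacts have local temperatures $T_1$ and $T_2$. Orient $\Gamma$ from contact 2 to contact 1 through metal $I$. Then
\begin{equation}
\Theta=\int_{T_2}^{T_1}(\kappa_I-\kappa_{II})\,dT+\oint_\Gamma\Pi\,d\ln N .
\label{theta}
\end{equation}
The gravitomagnetic potential $a$ does not appear explicitly in $\Theta$ at any order. In an inertial frame in flat space-time, $dw=0$ and the error in (\ref{wire}) vanishes. We then recover the flux of [5], multiplied by the factor $q$ which is expressed through inductances in [8,9].

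For comparison with [6], take constant coefficients and $\ln N=gz$, where $z$ is the height. Integration by parts in (\ref{theta}) gives
\begin{align}
\Theta={}&(\kappa_I-\kappa_{II})\left[T_1(1+gz_1)-T_2(1+gz_2)\right]\nonumber\\
&-g\left[\kappa_I\int_I z\,dT-\kappa_{II}\int_{II}z\,dT\right],
\label{compare}
\end{align}
where both integrals run from contact 2 to contact 1. The first line is the thermoelectric term in equation (11) of [6]. The second line is lost there when the factor $N^{-1}$ is taken outside the contour integral. For a ring of height $H$ it has the order $\kappa\,\Delta T\,gH$, the same as the correction estimated in [6]. It is needed to make $\Theta$ independent of the origin of $z$. It also shows that the flux depends on the heights of the wires as well as those of the contacts.

\section{Magnetic Field of a Homogeneous Superconductor with a Heat Flow}

We shall first find when the counterflow cancels the thermoelectric current. We then show that the failure of this cancellation can be seen from outside the body. The coefficients are now assumed to be smooth.

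The thermoelectric field vanishes if and only if $w$ is exact in $S$. Indeed, an exact $w$ is absorbed in $\chi_0$. Conversely, if $F=0$, then $J=0$ and $A$ is a gradient, so that $w=A_m-d\chi_0$ is exact.

Perturb the surface temperature about the equilibrium $\tilde T=\tilde T_0$. By the implicit function theorem, (\ref{heat}) has solutions $\tilde T=\tilde T_0+\epsilon\tau+O(\epsilon^2)$. Here $\tau$ has arbitrary smooth boundary values and obeys
\[
{\cal L}\tau\equiv\partial_i(\sqrt{-g}\,k^{ij}\partial_j\tau)=0,
\]
with $k^{ij}$ taken in equilibrium. To first order $w=\epsilon M\,d\tau$, where $M=N^{-1}\kappa(x,\tilde T_0/N)$. If the cancellation holds for all steady heat flows, then $d(M\,d\tau)=0$ for all such $\tau$.

We apply the duality argument of Lax and Malgrange [17]. Fix an interior point $x_0$, and let ${\cal D}(\tau)$ be one component of $d(M\,d\tau)$ at $x_0$. This is a distribution of order at most two supported at $x_0$. Solve ${\cal LG}={\cal D}$ with ${\cal G}=0$ on the surface. Since ${\cal D}$ annihilates every solution $\tau$, Green's identity shows that the conormal derivative of ${\cal G}$ also vanishes on the surface.

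A solution of a second-order elliptic equation with smooth real coefficients and zero Cauchy data vanishes throughout a connected domain [18]. Hence ${\cal G}$ is supported at $x_0$, and is a finite sum of derivatives of the delta function. As ${\cal L}$ is elliptic and ${\cal D}$ has order at most two, ${\cal G}$ is a multiple of the delta function itself. Thus, for some two-form $\Omega$,
\[
d(M\,d\tau)=\Omega\,{\cal L}\tau\quad\mbox{at }x_0
\]
for {\em every} smooth function $\tau$.

Comparing second derivatives gives $\xi\wedge M\xi=\sqrt{-g}\,k^{ij}\xi_i\xi_j\,\Omega$ for all covectors $\xi$. Exterior multiplication by $\xi$ gives $\xi\wedge\Omega=0$, which in three dimensions forces $\Omega=0$. So every $\xi$ is an eigenvector of $M$, and $M$ is a scalar $f$ at each point. What remains is $df\wedge d\tau=0$ for all $\tau$, so $f$ depends only on $\tilde T_0$. Conversely, the form $f(\tilde T)\,d\tilde T$ is exact for any temperature field.

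Therefore {\em in a stationary space-time the thermoelectric field vanishes for all steady heat flows if and only if}
\begin{equation}
\kappa_i{}^j(x,T)=N(x)\,f\big(N(x)T\big)\,\delta_i^j
\label{criterion}
\end{equation}
{\em for some function $f$.} For constant $N$ this is Ginzburg's condition of homogeneity and isotropy. For a homogeneous isotropic material,
\begin{equation}
M=f(x)=\Pi(\tilde T_0/N)/\tilde T_0 .
\label{f}
\end{equation}
If $N$ varies, the cancellation thus survives only for the special law $\kappa\propto1/T$.

An internal current may still produce no field outside the body. We now exclude this possibility for an isotropic body in a static field ($a=0$), provided that $f(x)=\kappa/N$ is not constant on the surface. In this argument vector operations, integrals and $L^2(S)$ norms $\|\cdot\|_0$ refer to $h_{ij}$. The first-order thermoelectric field satisfies
\begin{equation}
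\curl(NB)=NJ,\qquad B=\curl A,\qquad
\delta^2J=\nabla\chi_0-A+f\nabla\tau\quad\mbox{in }S .
\label{static}
\end{equation}

Assume that $B=0$ outside $S$ for every $\tau$. By linearity we may take $\tau$ complex. The curl and divergence of $B$ are square integrable in $D$, so $B\in H_0^1(S)$. The source $f\nabla\tau$ differs from $-\tau\nabla f$ by a gradient. The coercivity of (\ref{norm}) therefore bounds $B$ and $J$ in $L^2$ by $\|\tau\|_0$, and
\begin{equation}
\|B\|_{H^1}\le C\|\tau\|_0 .
\label{compact}
\end{equation}

Let $z$ now be a smooth function that equals the distance from the surface near the surface. Put
\[
X=\nabla z\times\nabla f,\qquad Z=\nabla\tau^*\times\nabla z=\curl(\tau^*\nabla z).
\]
The field $Z$ is divergence free and tangent to the surface, and $\tau^*\nabla z$ is normal to it. Multiplying the last equation in (\ref{static}) by $Z$ and integrating by parts, we find
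\[
\int\tau^*X\cdot\nabla\tau=\int\tau^*B\cdot\nabla z+\int NB\cdot\curl(\delta^2Z/N).
\]
Second derivatives of $\tau$ enter the last integrand only through
\[
\delta^2B\cdot\left[\nabla(\nabla z\cdot\nabla\tau^*)-\nabla z\,\Delta\tau^*\right].
\]
In the first term one derivative can be moved onto $\delta^2$, because $B$ is divergence free and vanishes on the surface. In the second term $\Delta\tau=-\nabla\ln(Nk)\cdot\nabla\tau$. Hence
\begin{equation}
\left|\int\tau^*X\cdot\nabla\tau\right|\le C\|B\|_0\,\|\tau\|_{H^1}.
\label{ineq}
\end{equation}

We contradict (\ref{ineq}) with rapidly oscillating surface temperatures, a method taken from the inverse conductivity problem [19]. Since $f$ is not constant on the surface, there are a surface patch and a function $\psi$ on it with $X\cdot\nabla\psi>0$. Extend $\psi$ and $b=|\nabla\psi|$ from the patch as constants along the normals. With a real cutoff $\eta$, supported near the patch and not identically zero on it, set
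\[
\tau_m^0=m^{1/2}\eta\,e^{m(i\psi-bz)},\qquad m\to\infty .
\]
Then $\|\tau_m^0\|_0=O(1)$ and $\|\tau_m^0\|_{H^1}=O(m)$. Since $\nabla(i\psi-bz)\cdot\nabla(i\psi-bz)=O(z)$,
\[
|{\cal L}\tau_m^0|\le Cm^{1/2}(m^2z+m)e^{-mbz},\qquad \|z{\cal L}\tau_m^0\|_0=O(1).
\]

Let $\tau_m=\tau_m^0+e_m$ solve ${\cal L}\tau_m=0$ with $e_m=0$ on the surface. The energy estimate and Hardy's inequality, which bounds $e_m/z$ near the surface by $\nabla e_m$ in $L^2$, show that $e_m$ is bounded in $H_0^1$. As $\tau_m^0\to0$ in the interior, every weak limit $e$ of $e_m$ solves ${\cal L}e=0$ and so vanishes. By Rellich's theorem $\|e_m\|_0\to0$. Thus $\tau_m\to0$ weakly in $L^2$. Then (\ref{compact}) and Rellich's theorem give $\|B_m\|_0\to0$, and the right side of (\ref{ineq}) is $o(m)$. On the other hand $X\cdot\nabla z=0$, so
\[
\int\tau_m^*X\cdot\nabla\tau_m=im\int_{\partial S}\frac{\eta^2\,X\cdot\nabla\psi}{2b}+o(m),
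\]
and the surface integral is positive. This is a contradiction, so some real $\tau$ gives an external field.

For a test body in a static vacuum field, Einstein's equations give $\Delta N=0$. If $N$ is not constant in the body, the maximum principle shows that it is not constant on the surface. By (\ref{f}) the same is true of $f$ when $\Pi'\ne0$. We have proved that {\em in a static vacuum field with nonconstant $N$, every homogeneous isotropic superconductor with $\Pi'\neq0$ produces an external magnetic field for some steady heat flow, whatever its shape and penetration depth.} Without gravity it never does.

The effect can be calculated explicitly in simple cases. Take a ring of one metal in which two arcs lie on the level surfaces $N=N_a$ and $N=N_b$. Let the two pieces joining them be held at $\tilde T_1$ and $\tilde T_2$. Since $w=\Pi\,d\tilde T/\tilde T$,
\begin{equation}
\Theta=\int_{\tilde T_2}^{\tilde T_1}\left[\Pi(\theta/N_a)-\Pi(\theta/N_b)\right]\frac{d\theta}{\theta}.
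\end{equation}
This holds in a stationary field of any strength and does not depend on the heat conductivity. For constant $\kappa$ it equals $\kappa(\tilde T_1-\tilde T_2)(N_a^{-1}-N_b^{-1})$. One metal at two heights thus acts as a thermocouple.

Next take a ball of radius $R$ in a uniform field ${\bf g}$, with a uniform temperature gradient and a distant shield. The thermoelectric field vanishes if either gravity or the heat flow is absent. To lowest order in their product we may therefore use the flat metric and a constant $\delta$. By (\ref{dw}),
\[
\delta^2\curl{\bf J}={\bf B}_0-{\bf B},\qquad {\bf B}_0=\Pi'\,{\bf g}\times\nabla T .
\]
So ${\bf B}-{\bf B}_0$ is the field of a London sphere in the applied field $-{\bf B}_0$. The known solution [20] gives the magnetic moment
\begin{equation}
\frac12\int{\bf x}\times{\bf J}=2\pi R^3\left(1-\frac{3\delta}{R}\coth\frac R\delta+\frac{3\delta^2}{R^2}\right)\Pi'\,{\bf g}\times\nabla T .
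\end{equation}

Let us estimate the effect on the Earth, restoring $c$. Heat a vertical circular ring of radius $R$ at one end of its horizontal diameter and cool it at the other, so that $T$ is linear in the angle on each half. The mean heights of the halves are $\pm2R/\pi$. For small $\Delta T$, equation (\ref{theta}) gives
\begin{equation}
|\Theta|=\frac4\pi\,\frac{gR}{c^2}\,|\Pi'\,\Delta T| ,
\end{equation}
where the formula of [6] gives zero. Near the transition $\kappa\propto\delta^2\propto(T_c-T)^{-1}$, so $\Pi'\simeq\kappa T_c/(T_c-T)$. The flux exceeds the scale $\kappa\,\Delta T\,gR/c^2$ considered in [6] by the factor $T_c/(T_c-T)$. It is still very small. For $\kappa\Delta T=10^{-2}\Phi_0$, $R=10$ cm and $T_c-T=10^{-3}T_c$, we get $|\Theta|\sim10^{-16}\Phi_0$.

A body that carries its own weight is also not strictly homogeneous. Suppose $\kappa$ depends on a hydrostatic pressure $P$ with $dP=-(\varepsilon+P)\,d\ln N$, where $\varepsilon$ is the energy density. Differentiating $w$ then replaces $\Pi'$ in (\ref{dw}) by
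\[
\partial_T\Pi+(\varepsilon+P)\,\partial_P\kappa .
\]
In a metal $\varepsilon$ is about $10^{10}$ times the bulk modulus, so the second term should dominate unless the load is relieved. The same difficulty is known for the gravitationally induced electric field [21]. We do not claim that the redshift term is measurable at present.

The uniqueness proved in Section 2 also restricts the stellar mechanism proposed in [6]. Consider an isotropic, rigidly rotating star with an axisymmetric heat flow. Let the metric, the shield and the coefficients be invariant under rotations in $\varphi$ and under $(t,\varphi)\to(-t,-\varphi)$. The source $w$ has only meridional components, so it has both symmetries. By uniqueness the thermoelectric field has them too.

In meridional coordinates $x^1,x^2$ the reflection removes $F_{tA}$ and $F_{\varphi A}$, while $F_{t\varphi}=-\partial_\varphi A_t=0$. Only $F_{12}$ remains. Outside the star Maxwell's equations make $\sqrt{-g}\,F^{12}$ constant, and finiteness of the energy near the axis makes this constant zero. Hence {\em the thermoelectric field is purely toroidal and vanishes outside the star, to all orders in compactness and rotation.}

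This is the counterpart for superconductors of the toroidal character of the axisymmetric battery in normal crusts [22]. In the present model an external thermoelectric field requires a broken symmetry or a tensor coefficient such as that of [7]. For a static spherical star every $\tau$ is a superposition of axisymmetric ones about different axes, so the first-order external field always vanishes. The condition above that $f$ vary on the surface therefore cannot be dropped.

\section{Thermoelectric Effects in $SNS$ Junctions at Different Heights}

We finally consider small junctions in a static field. We use the resistively shunted model with the thermoelectric drive of Aronov and Galperin [23]. Let $\phi$ be the phase difference, $R$ the resistance, $I_c$ the local critical current and $I$ the charge passing per unit Killing time. Multiplying the local junction equation by $N$ gives
\begin{equation}
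\frac{\Phi_0}{2\pi}\dot\phi={\cal E}-{\cal V}\sin\phi+RI,\qquad
{\cal E}=\int_{\tilde T_2}^{\tilde T_1}\beta(\theta/N)\,d\theta,\qquad {\cal V}=NRI_c .
\label{rsj}
\end{equation}
For $I=0$ and ${\cal E}>{\cal V}$, integration over one period gives the local frequency
\[
\omega=\frac{2\pi}{N\Phi_0}\sqrt{{\cal E}^2-{\cal V}^2}.
\]
Equation (18) of [6] is the limit of constant $\beta$ and ${\cal V}\ll{\cal E}$.

Connect two junctions in parallel between electrodes at $\tilde T_1$ and $\tilde T_2$. If $\beta\propto T^m$, then ${\cal E}\propto N^{-m}$. Identical junctions separated by a height $H$ therefore have drives that differ by
\begin{equation}
\Delta{\cal E}=-m\,{\cal E}\,gH/c^2 .
\end{equation}
The independence of $g$ found in [6] for a common heater is special to a constant thermopower.

This difference does not, however, accumulate as a growing flux. Let $L$ be the loop inductance and $\Psi=\Phi_0(\phi_1-\phi_2)/2\pi$. The junction currents are $\mp\Psi/L$. Subtracting the two equations (\ref{rsj}) gives
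\[
\dot\Psi=-\nu\Psi+\Delta{\cal E}-{\cal V}_1\sin\phi_1+{\cal V}_2\sin\phi_2,\qquad \nu=(R_1+R_2)/L .
\]
So $\Psi$ is bounded, which is the familiar locking of a dc SQUID [24].

Now linearize about the running state of two equal junctions, and put $W={\cal E}-{\cal V}\sin\phi>0$. Since $\dot W=-(2\pi/\Phi_0){\cal V}W\cos\phi$, the linearized equation is
\[
\frac{d}{dt}\frac\Psi W=-\nu\frac\Psi W+\frac{\Delta{\cal E}-\Delta{\cal V}\sin\phi}{W}.
\]
For $\Psi(0)=0$ it follows, to first order in the differences, that
\begin{equation}
|\Psi(t)|\le\frac{{\cal E}+{\cal V}}{{\cal E}-{\cal V}}\left(|\Delta{\cal E}|+|\Delta{\cal V}|\right)\frac{1-e^{-\nu t}}{\nu}.
\end{equation}
The linear growth in equations (21) and (22) of [6] can thus last only for a time of order $L/(R_1+R_2)$. The experiment [3] avoided this limit by locking the junctions to an external microwave source.

Thus, within the London model, formula (\ref{flux}) gives the thermoelectric flux in a stationary field, and gravity alone is enough to make a homogeneous superconductor with a heat flow magnetic. Real neutron star cores are fluid and probably contain vortices. Applying these results to them would require an extension to the mixed state and to non-rigid motion, which we have not attempted.

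\section*{References}
\begin{flushleft}
1. DeWitt, B.S. (1966). {\it Phys. Rev. Lett.} {\bf 16}, 1092.\\
2. Anandan, J. (1984). {\it Phys. Lett. A} {\bf 105}, 280.\\
3. Jain, A.K., Lukens, J.E., and Tsai, J.S. (1987). {\it Phys. Rev. Lett.} {\bf 58}, 1165.\\
4. Ginzburg, V.L. (1944). {\it J. Phys. USSR} {\bf 8}, 148; Ginzburg, V.L., and Zharkov, G.F. (1978). {\it Usp. Fiz. Nauk} {\bf 125}, 19.\\
5. Galperin, Yu.M., Gurevich, V.L., and Kozub, V.I. (1974). {\it Zh. Eksp. Teor. Fiz.} {\bf 66}, 1387; Garland, J.C., and Van Harlingen, D.J. (1974). {\it Phys. Lett. A} {\bf 47}, 423.\\
6. Ahmedov, B.J. (1999). {\it Gen. Rel. Grav.} {\bf 31}, 357; arXiv:gr-qc/0701072.\\
7. Ahmedov, B.J., and Kagramanova, V.G. (2005). {\it Int. J. Mod. Phys. D} {\bf 14}, 837; arXiv:gr-qc/0608017.\\
8. Gurevich, V.L., Kozub, V.I., and Shelankov, A.L. (2006). {\it Eur. Phys. J. B} {\bf 51}, 285.\\
9. Shelly, C.D., Matrozova, E.A., and Petrashov, V.T. (2016). {\it Sci. Adv.} {\bf 2}, e1501250.\\
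10. Gavassino, L. (2025). arXiv:2509.23845.\\
11. Masghatian, F., Nouri-Zonoz, M., and Sadegh, H. (2026). arXiv:2608.10814.\\
12. Aytimbetov, N., Pantig, R.C., \"Ovg\"un, A., Ahmedov, B., and Rayimbaev, J. (2026). arXiv:2603.07553.\\
13. Epstein, C.L., and Rachh, M. (2021). arXiv:2105.12246.\\
14. Mahajan, S.M., and Asenjo, F.A. (2011). arXiv:1103.4465.\\
15. Bonnet-Ben Dhia, A.S., Ciarlet, P., and Zw\"olf, C.M. (2010). {\it J. Comput. Appl. Math.} {\bf 234}, 1912.\\
16. Girault, V., and Raviart, P.-A. (1986). {\it Finite Element Methods for Navier--Stokes Equations} (Berlin: Springer), Chapter I.\\
17. Lax, P.D. (1956). {\it Comm. Pure Appl. Math.} {\bf 9}, 747; Malgrange, B. (1956). {\it Ann. Inst. Fourier} {\bf 6}, 271.\\
18. Aronszajn, N. (1957). {\it J. Math. Pures Appl.} {\bf 36}, 235.\\
19. Kohn, R., and Vogelius, M. (1984). {\it Comm. Pure Appl. Math.} {\bf 37}, 289; Brown, R.M. (2001). {\it J. Inverse Ill-Posed Probl.} {\bf 9}, 567.\\
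20. London, F. (1950). {\it Superfluids}, Vol. I (New York: Wiley).\\
21. Dessler, A.J., Michel, F.C., Rorschach, H.E., and Trammell, G.T. (1968). {\it Phys. Rev.} {\bf 168}, 737.\\
22. Geppert, U., and Wiebicke, H.-J. (1991). {\it Astron. Astrophys. Suppl. Ser.} {\bf 87}, 217.\\
23. Aronov, A.G., and Galperin, Yu.M. (1974). {\it JETP Lett.} {\bf 19}, 165.\\
24. Clarke, J., and Braginski, A.I., eds. (2004). {\it The SQUID Handbook}, Vol. 1 (Weinheim: Wiley-VCH).
\end{flushleft}

\end{document}
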